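\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{One-sided discrepancy of irrational rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact value of $\inf_N\big(\#\{1\le n\le N:\{n\alpha\}\le\beta\}-N\beta\big)$ for every irrational $\alpha$ and every $0<\beta<1$. It is minus the total increase of $\{q\beta\}$ along the record minima $q$ of $\{q\alpha\}$. This characterizes all pairs $(\alpha,\beta)$ for which the discrepancy is bounded below, a problem studied by Dupain and S\'os, and all pairs for which it is nonnegative, a problem that Boshernitzan and Ralston solved for $\beta=1/m$.

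We also prove that, for every irrational $\beta$, the rotations with discrepancy bounded below form a set of Hausdorff dimension exactly $\frac12$, and we give a criterion for intervals in arbitrary position.
\end{abstract}
\maketitle

\section{Introduction}
Let $0<\alpha<1$ be irrational and let $0\le\beta\le1$. For $N\ge0$ define the local discrepancy
$$D_N(\alpha,\beta)=\#\{1\le n\le N:\{n\alpha\}\le\beta\}-N\beta .$$
By theorems of Hecke \cite{Hecke}, Ostrowski \cite{Ostrowski} and Kesten \cite{Kesten}, it is bounded in $N$ exactly when $\beta\in\Z\alpha+\Z$. This paper treats three problems about lower bounds alone. Upper bounds need no separate treatment, since $D_N(\alpha,\beta)=-D_N(1-\alpha,1-\beta)$ unless $\beta$ is one of the points $\{n\alpha\}$, in which case the two sides differ by at most $1$.

The first problem is to decide how low the discrepancy goes. S\'os \cite{Sos} and Dupain \cite{Dupain} found that it can be bounded on one side and unbounded on the other. Dupain and S\'os \cite{DS} characterized this behavior when $\alpha$ has bounded partial quotients, and Ying and Zheng \cite{YZ} did so when $\beta$ is rational. Boshernitzan and Ralston \cite{BR} introduced the finer question of when $D_N\ge0$ for all $N$, and answered it for $\beta=1/m$. One formula answers both questions for all pairs.

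Call $q\ge1$ a \emph{record minimum} of $\alpha$ if $\{q\alpha\}<\{n\alpha\}$ for all $1\le n<q$, and define record maxima in the same way. Write $x^+=\max(x,0)$.

\begin{theorem}\label{formula}
Let $0<\alpha<1$ be irrational, with record minima $1=Q_1<Q_2<\cdots$. For every $0<\beta<1$,
$$\inf_{N\ge0}D_N(\alpha,\beta)=-\sum_{i\ge1}\big(\{Q_{i+1}\beta\}-\{Q_i\beta\}\big)^+ .$$
In particular, $D_N(\alpha,\beta)$ is bounded below if and only if the sequence $\{Q_i\beta\}$ has bounded variation, and it is nonnegative for all $N$ if and only if this sequence is nonincreasing.
\end{theorem}

The closest earlier result is due to Ro\c{c}adas and Schoi{\ss}engeier \cite{RS}. For every $\beta$, they determined up to a bounded error the maximum and minimum of $D_N$ over $N$ below a convergent denominator of $\alpha$. This already reduces one-sided boundedness to the boundedness of an explicit sequence, so the contribution of Theorem \ref{formula} to that question is the bounded variation form of the answer. The exact infimum and the test for nonnegativity cannot be read from a formula with a bounded error.

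The second problem is to measure how many rotations have this one-sided behavior for a given interval. The size of this set was studied for rational $\beta$ in \cite{BR,YZ}. We determine its dimension for all the remaining $\beta$. The answer does not depend on the Diophantine properties of $\beta$.

\begin{theorem}\label{dimension}
Let $0<\beta<1$ be irrational. The set of irrational $\alpha\in(0,1)$ for which $D_N(\alpha,\beta)$ is bounded below has Hausdorff dimension $\frac12$.
\end{theorem}

The third problem is to remove the requirement that the interval begin at the starting point of the orbit. Given $q\ge2$, let $V_q^-(t)$ be the total variation of the finite sequence $\{Qt\}$, where $Q$ runs in increasing order over the record minima of $\alpha$ that are less than $q$. Define $V_q^+(t)$ likewise with the record maxima, and put
$$U_q=V_q^-+V_q^+,\qquad W_q=V_q^--V_q^+ .$$

\begin{theorem}\label{intervals}
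Let $0<\alpha<1$ be irrational, and let $p/q$ be a reduced fraction with $q\ge2$ and $|\alpha-p/q|<q^{-2}$. For $0\le a<b\le1$,
$$\min_{0\le N\le q}\big(D_N(\alpha,b)-D_N(\alpha,a)\big)=-\frac{U_q(b-a)+W_q(b)-W_q(a)}4+O(1),$$
with an absolute implied constant. Hence the discrepancy of $(a,b]$ is bounded below if and only if $U_q(b-a)+W_q(b)-W_q(a)$ stays bounded as $q$ runs over the convergent denominators of $\alpha$.
\end{theorem}

Our proof of Theorem \ref{formula} repeatedly replaces the rotation by a first return map. This is a classical device, applied to the case $\beta=\frac12$ by Ralston \cite{Ralston}, for example. The difficulty is to follow a minimum through infinitely many steps without any error. We enlarge the problem by one parameter $s$ and choose the return interval according to its value. Each step then changes the infimum by exactly the increase in $s$, and the successive values of $s$ turn out to be the numbers $\{Q_i\beta\}$.

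See \cite{Halasz} for one-sided remainders in the ergodic theorem, \cite{Pinner} for the corresponding problem on sums of fractional parts, and \cite{Ashburn} for recent work on certain unions of two intervals.

\section{Proof of Theorem \ref{formula}}

Write $\langle y\rangle$ for the number in $(0,1]$ that is congruent to $y$ modulo $1$. To a triple $(\alpha,\beta,s)\in[0,1)^3$ we attach the number $\sigma=\beta+s\alpha$, the step function
$$\phi=\one_{(0,\beta]}+s\one_{(1-\alpha,1]}-\sigma,$$
and the sums
$$G(N)=\sum_{0\le n<N}\phi(\langle n\alpha\rangle).$$
We allow $\alpha$ to be rational, for use in Section \ref{sec:intervals}. When $\alpha>0$, put $c=\lceil1/\alpha\rceil$ and define a new triple by
\begin{equation}\label{step}
\alpha'=c-\frac1\alpha,\qquad \beta'=\Big\{\frac{\beta-\lfloor\sigma\rfloor}{\alpha}\Big\},\qquad s'=\{\sigma\}.
\end{equation}
Let $\sigma'$, $\phi'$ and $G'$ be attached to the new triple. Modulo $1$ we have
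\begin{equation}\label{congruence}
\sigma'\equiv\frac{\beta-\lfloor\sigma\rfloor}\alpha+s'\Big(c-\frac1\alpha\Big)=cs'+\frac{\beta-\sigma}{\alpha}=cs'-s.
\end{equation}
The main lemma compares the low values of $G$ and $G'$.

\begin{lemma}\label{renormalize}
Suppose $\alpha>0$, and let $w=(s'-s)^+$.
\begin{enumerate}
\item For each $M\ge0$ there is an $N\ge0$ with $G(N)\le G'(M)-w$.
\item For each $N\ge1$ there is an $M$ with $0\le M\le N$ and $G(N)\ge G'(M)-w$. If $\sigma<1$, one may take $M<N$.
\end{enumerate}
In particular, $\inf G=\inf G'-w$.
\end{lemma}

\begin{proof}
We cut the orbit into laps around the circle. For $m\ge0$ let
$$n_m=\lfloor m/\alpha\rfloor+1,\qquad z_m=n_m-m/\alpha=\langle m\alpha'\rangle .$$
Thus $n_0=1$ and $n_m\ge m+1$. The $m$-th lap consists of the times $n_m\le n<n_{m+1}$, at which $\langle n\alpha\rangle=\alpha(z_m+n-n_m)$. Its length is the number of integers $j\ge0$ with $z_m+j\le c-\alpha'$, namely
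\begin{equation}\label{length}
n_{m+1}-n_m=\frac1\alpha+\alpha'-\one_{(1-\alpha',1]}(z_m).
\end{equation}
The orbit visits $(1-\alpha,1]$ exactly at the times $n_m-1$, where its position is $1-\alpha+\alpha z_m$. So between $N=n_m$ and $N=n_{m+1}-1$ the increments of $G$ equal $1-\sigma$ while the orbit is in $(0,\beta]$, and equal $-\sigma$ afterwards. In particular $G$ is concave on this range.

\emph{The case $\sigma<1$.} Here $s'=\sigma$ and $\beta'=\{\beta/\alpha\}$. The $m$-th lap has $\beta/\alpha-\beta'+\one_{(0,\beta']}(z_m)$ points in $(0,\beta]$ and one point in $(1-\alpha,1]$. By \eqref{length}, the sum of $\phi$ over this lap is
$$\frac\beta\alpha-\beta'+\one_{(0,\beta']}(z_m)+s-\sigma\Big(\frac1\alpha+\alpha'-\one_{(1-\alpha',1]}(z_m)\Big)=\phi'(z_m).$$
Since $G(n_0)=\phi(1)=s-s'$, it follows that
\begin{equation}\label{endpoints}
\begin{split}
G(n_m)&=G'(m)+s-s',\\
G(n_m-1)&=G'(m)-\one_{(0,\beta]}(\langle(n_m-1)\alpha\rangle).
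\end{split}
\end{equation}
For (1), take $N=n_M$ if $s'\ge s$, and $N=n_M-1$ otherwise.

For (2), let $N$ belong to the $m$-th lap. If $N=n_m$, or if the whole lap lies in $(0,\beta]$, then $G(N)\ge G(n_m)\ge G'(m)-w$, and $m<N$. Otherwise $N\ge m+2$, and the last point of the lap lies outside $(0,\beta]$. Concavity and \eqref{endpoints} then give
$$G(N)\ge\min\big(G(n_m),G(n_{m+1}-1)\big)\ge\min\big(G'(m),G'(m+1)\big)-w .$$

\emph{The case $\sigma\ge1$.} Now $s'=\sigma-1<s$, so $w=0$. Also $\beta>1-\alpha$, and therefore
\begin{equation}\label{secondcase}
\beta'=1-\frac{1-\beta}\alpha=1-s+\frac{s'}\alpha .
\end{equation}
This time we sum over the block $n_m-1\le n<n_{m+1}-1$. Its first point lies in $(0,\beta]$ exactly when $z_m\le\beta'$, and its other points lie in $(0,1-\alpha]\subset(0,\beta]$. By \eqref{length} and \eqref{secondcase}, the sum of $\phi$ over the block is
$$\one_{(0,\beta']}(z_m)-1+s-s'\Big(\frac1\alpha+\alpha'-\one_{(1-\alpha',1]}(z_m)\Big)=\phi'(z_m).$$
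Hence $G(n_m-1)=G'(m)$ for every $m$, which proves (1). Since $\sigma\ge1$, the function $G$ is nonincreasing between $n_m$ and $n_{m+1}-1$. For $N$ in the $m$-th lap we thus have $G(N)\ge G'(m+1)$, and $m+1\le N$. This proves (2).

The last assertion follows from (1), (2) and $G(0)=G'(0)=0$.
\end{proof}

Starting from $(\alpha_0,\beta_0,s_0)=(\alpha,\beta,0)$, we iterate \eqref{step} to get triples $(\alpha_i,\beta_i,s_i)$, with attached $\sigma_i$ and $G_i$. The integers $c_i=\lceil1/\alpha_{i-1}\rceil\ge2$ are the digits of the backward continued fraction of $\alpha$. For irrational $\alpha$ the process never stops. For rational $\alpha$ the denominators of the $\alpha_i$ decrease, and it stops when some $\alpha_n$ is $0$. Define
$$Q_0=0,\qquad Q_1=1,\qquad Q_{i+1}=c_iQ_i-Q_{i-1}.$$
We have $s_0=0$ and $s_1=\beta$, so \eqref{congruence} gives
\begin{equation}\label{values}
s_{i+1}=\{c_is_i-s_{i-1}\},\qquad s_i=\{Q_i\beta\}.
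\end{equation}
The following standard fact shows that this notation agrees with Theorem \ref{formula}.

\begin{lemma}\label{records}
For $i\ge1$ we have $\{Q_i\alpha\}=\alpha_0\cdots\alpha_{i-1}$. If $\alpha$ is irrational, its record minima are $Q_1,Q_2,\dots$. If $\alpha=p/q$ is reduced and $\alpha_n=0$, its record minima less than $q$ are $Q_1,\dots,Q_n$.
\end{lemma}

\begin{proof}
The numbers $\eta_i=\alpha_0\cdots\alpha_{i-1}$, with $\eta_0=1$, satisfy the same recurrence as the $Q_i$. So any two consecutive vectors $v_i=(Q_i,\eta_i)$ form a basis of the lattice $\{(k,k\alpha-l):k,l\in\Z\}$. The $Q_i$ increase and the $\eta_i$ decrease, and the first claim follows. In the rational case $\eta_{n+1}=0$, so $Q_{n+1}=q$.

It remains to show that no lattice point $(k,y)=av_i+bv_{i+1}$ has $0<k<Q_{i+1}$ and $0<y<\eta_i$. This is clear if $ab\ge0$. If $a<0<b$, then $y>0$ forces $b>|a|$, and hence $k>Q_{i+1}$. If $b<0<a$, then $k>0$ forces $a>|b|$, and hence $y>\eta_i$.
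\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Put $w_i=(s_{i+1}-s_i)^+$, so that $w_0=\beta$. We have $G_0(0)=0$ and $G_0(N+1)=D_N-\beta$. As $D_0=0$, this gives $\inf G_0=\inf D_N-w_0$. By \eqref{values} and Lemma \ref{records}, it is enough to prove that
$$\inf G_0=-\sum_{i\ge0}w_i.$$
Lemma \ref{renormalize} gives $\inf G_0=\inf G_k-\sum_{i<k}w_i\le-\sum_{i<k}w_i$ for every $k$, which is one of the two inequalities.

For the other, we first note that $\sigma_i<1$ for infinitely many $i$. Otherwise \eqref{secondcase} would give $1-\beta_{i+1}=(1-\beta_i)/\alpha_i$ for all large $i$. This is impossible, because $0<1-\beta_i\le1$, while $\alpha_0\cdots\alpha_{i-1}\to0$ by Lemma \ref{records} and the density of the points $\{n\alpha\}$.

Now fix $N\ge0$. Repeated use of Lemma \ref{renormalize}(2) produces integers $N=M_0\ge M_1\ge\cdots$ with $G_i(M_i)\ge G_{i+1}(M_{i+1})-w_i$, for as long as $M_i\ge1$. The sequence drops whenever $\sigma_i<1$, so it reaches $M_k=0$ for some $k$. Since $G_k(0)=0$, we conclude that $G_0(N)\ge-\sum_{i<k}w_i\ge-\sum_{i\ge0}w_i$.

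This proves the formula. The two criteria follow, since a bounded sequence has finite total increase exactly when it has bounded variation.
\end{proof}

\begin{remark}\label{regular}
Let $\alpha=[0;a_1,a_2,\dots]$ have convergents $p_k/q_k$. It is classical that the record minima are the numbers
\begin{equation}\label{intermediate}
q_{2j}+lq_{2j+1},\qquad j\ge0,\quad 0\le l<a_{2j+2}.
\end{equation}
So the differences $Q_{i+1}-Q_i$ run through the $q_k$ with $k$ odd. If $\beta=u/v$ in lowest terms, the sequence $\{Q_i\beta\}$ has bounded variation only when it is eventually constant. Thus $D_N$ is bounded below exactly when $v\mid q_k$ for all large odd $k$, which is the case treated in \cite{YZ}.

If $\beta=1/m$, the sequence starts at $1/m$, and two consecutive terms cannot both vanish. It is therefore nonincreasing exactly when it is constant, that is, when $m\mid a_k$ for all odd $k$. This is the characterization found in \cite{BR}.
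\end{remark}

\section{Proof of Theorem \ref{dimension}}

We keep the notation $a_k$ and $p_k/q_k$ of Remark \ref{regular}. The upper bound rests on the next lemma. The condition $\|q_k\xi\|\to0$, where $\|\cdot\|$ is the distance to the nearest integer, was studied for fixed $\alpha$ by Larcher \cite{Larcher} and by Kraaikamp and Liardet \cite{KL}. Here $\xi$ is fixed and $\alpha$ varies.

\begin{lemma}\label{cover}
Let $\xi$ be irrational. The set of irrational $\alpha$ with $\|q_k\xi\|\to0$ has Hausdorff dimension at most $\frac12$.
\end{lemma}

\begin{proof}
Fix $d>\frac12$, and let $0<\epsilon\le\frac14$ be small in terms of $d$. Consider the countable family of functions $L(t)=mt+l-\xi$ with $m,l\in\Z$. When $m\ne0$, let $J(L)$ be the closed interval of radius $m^{-2}$ centered at the zero of $L$. Call $L(t)+b(qt-p)$ a \emph{successor} of such an $L$ if $b$ is a nonzero integer and $p/q$ is a reduced fraction with
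$$q\ge\frac{|m|}{2\epsilon},\qquad |L(p/q)|\le\frac\epsilon q .$$
The slope $m'$ of a successor satisfies $|m'|\ge|b|q/2$.

Let $X=2^j|m|/(2\epsilon)$ with $j\ge0$. The permitted fractions with $X\le q<2X$ lie in an interval of length $2\epsilon/(|m|X)$ and are at least $1/(4X^2)$ apart. So there are at most $1+8\epsilon X/|m|\le5\cdot2^j$ of them. Summing over all successors, we obtain
$$\sum|m'|^{-2d}\le2\zeta(2d)\sum_{j\ge0}5\cdot2^j\Big(\frac{2^j|m|}{4\epsilon}\Big)^{-2d}\le\frac12|m|^{-2d}$$
once $\epsilon$ is small enough. By iteration, the intervals $J(L')$ attached to the $n$-th generation of successors of $L$ have the sum of the $d$-th powers of their lengths tending to $0$. Let $E$ be the set of points that lie in all the intervals of some infinite chain of successors. Since there are countably many ways to begin a chain, $E$ has $d$-dimensional Hausdorff measure zero.

Now suppose $\|q_k\xi\|\to0$, and let $r_k$ be the integer nearest to $q_k\xi$. Since $p_kq_{k-1}-p_{k-1}q_k=\pm1$, there are integers $m_k,l_k$ with $m_kp_j+l_kq_j=r_j$ for $j=k-1$ and $j=k$. Put $L_k(t)=m_kt+l_k-\xi$. For large $k$ and these two values of $j$ we have $|L_k(p_j/q_j)|\le\epsilon/q_j$. The two convergents are $1/(q_{k-1}q_k)$ apart, and $|\alpha-p_k/q_k|<q_k^{-2}$. Hence
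$$|m_k|\le2\epsilon q_k,\qquad |L_k(\alpha)|\le\frac{3\epsilon}{q_k}.$$
When $m_k\ne0$, these bounds put $\alpha$ within $6\epsilon^2/m_k^2$ of the zero of $L_k$, so $\alpha\in J(L_k)$.

The difference $L_{k+1}-L_k$ has integer coefficients and vanishes at $p_k/q_k$, so it equals $b_k(q_kt-p_k)$ for an integer $b_k$. If $b_k\ne0$ for infinitely many $k$, then $m_k\ne0$ for all large $k$, and the distinct $L_k$ eventually form a chain of successors. In that case $\alpha\in E$. Otherwise $L_k$ is eventually a fixed function $L$, and $L(\alpha)=0$. Its slope is nonzero because $\xi$ is irrational, so this happens for only countably many $\alpha$. As $d>\frac12$ was arbitrary, the lemma follows.
\end{proof}

For the lower bound we choose the digits $c_i$ one at a time, so that the sequence \eqref{values} barely increases and does not fall too quickly.

\begin{lemma}\label{cantor}
For every $0<\beta<1$, the set of irrational $\alpha$ for which $D_N(\alpha,\beta)$ is bounded below has Hausdorff dimension at least $\frac12$.
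\end{lemma}

\begin{proof}
Let $\rho_i=\rho/i^2$, where $0<\rho<1$ is so small that $\beta\prod_{i\ge1}(1+\rho_i)<1$. Start with $s_0=0$ and $s_1=\beta$. Call a choice of $c_i$ \emph{admissible} if $s_{i+1}=\{c_is_i-s_{i-1}\}$ satisfies
\begin{equation}\label{window}
\rho_is_i<s_{i+1}\le(1+\rho_i)s_i .
\end{equation}
After admissible choices of $c_1,\dots,c_{i-1}$, we have $(1+\rho_i)s_i<1$ and
$$s_i\ge\tau_i:=\beta\rho_1\cdots\rho_{i-1}=e^{-O(i\log 2i)}.$$

The window in \eqref{window} is a half-open subinterval of $(0,1)$ of length $s_i$, and $cs_i-s_{i-1}$ advances by $s_i$ when $c$ advances by $1$. So any $C$ consecutive integers include at least $\lfloor Cs_i\rfloor$ admissible ones. Put $K_i=2^{i^2}$ and $C_i=\lceil2K_i/\tau_i\rceil\ge4$. For each sequence of earlier choices, retain exactly $K_i$ admissible values of $c_i$ in $[C_i,2C_i)$.

The maps $t\mapsto1/(c_i-t)$ are uniform contractions of $[0,\frac12]$ into $(0,\frac12)$. Every retained sequence therefore determines numbers $\alpha_i\in(0,\frac12)$ with $1/\alpha_{i-1}=c_i-\alpha_i$, and it is the digit sequence of the irrational number $\alpha=\alpha_0$. By \eqref{values}, \eqref{window} and Theorem \ref{formula}, we have $D_N(\alpha,\beta)\ge-\sum_i\rho_i$ for all $N$.

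Let $\mu$ be the law of $\alpha$ when each digit is chosen uniformly among the retained values. If two digit sequences first differ at $c_i$, the corresponding values of $1/\alpha_{i-1}$ differ by at least $\frac12$. Since $\alpha_{j-1}\ge1/(2C_j)$ for each $j$, the two values of $\alpha$ differ by at least
$$\delta_i=\frac12\prod_{j\le i}(2C_j)^{-2}.$$
An interval $I$ with $\delta_{i+1}\le|I|<\delta_i$ thus determines the first $i$ digits of any such $\alpha$ that it contains. As $\log C_j\sim\log K_j=j^2\log2$, we get
$$\mu(I)\le\prod_{j\le i}K_j^{-1}=\delta_{i+1}^{1/2-o(1)}\le|I|^{1/2-o(1)}.$$
The mass distribution principle \cite[Chapter 4]{Falconer} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
In view of Lemma \ref{cantor}, only the upper bound remains. Suppose $D_N(\alpha,\beta)$ is bounded below. By Theorem \ref{formula}, the sequence $\{Q_i\beta\}$ has a limit $\gamma$, and \eqref{intermediate} shows that
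$$\|q_{2j}\beta-\gamma\|\to0,\qquad\|q_{2j+1}\beta\|\to0 .$$

If $\gamma$ is rational with denominator $v$, then $\|q_kv\beta\|\to0$. Applying Lemma \ref{cover} to each of the irrational numbers $v\beta$, we see that such $\alpha$ form a set of dimension at most $\frac12$.

If $\gamma$ is irrational, we use $a_{2j+1}q_{2j}=q_{2j+1}-q_{2j-1}$ to get $\|a_{2j+1}q_{2j}\beta\|\to0$. No integer $A$ can occur infinitely often among the $a_{2j+1}$, for then $A\gamma$ would be an integer. So $a_{2j+1}\to\infty$, and we can follow the covering argument of Good \cite{Good}. Given $d>\frac12$, choose $A_0$ with
$$\lambda=\sum_{A\ge A_0}\sum_{B\ge1}(AB)^{-2d}<1 .$$
Fix $a_1,\dots,a_{2h}$, and consider the $\alpha$ that begin with these partial quotients and have $a_{2j+1}\ge A_0$ for all $j\ge h$. Prescribing $a_1,\dots,a_{2n}$ confines $\alpha$ to an interval of length at most $(a_1\cdots a_{2n})^{-2}$. The $d$-th powers of these lengths sum to at most $\lambda^{n-h}$, which tends to $0$. Countably many such sets contain every $\alpha$ with $a_{2j+1}\to\infty$, so this case also contributes dimension at most $\frac12$.
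\end{proof}

\begin{remark}
If we take $\rho_i=0$ in \eqref{window}, there are still infinitely many admissible digits at each step, and the sequence $s_1,s_2,\dots$ is nonincreasing. So for every $\beta$, continuum many $\alpha$ satisfy $D_N(\alpha,\beta)\ge0$ for all $N$. Uncountability was proved for rational $\beta$ in \cite{BR}. For irrational $\beta$ this smaller set has dimension at most $\frac12$ by Theorem \ref{dimension}, but we have not determined its dimension.
\end{remark}

\section{Proof of Theorem \ref{intervals}}\label{sec:intervals}

We replace $\alpha$ by $p/q$, which makes the discrepancy periodic and gives it a reflection symmetry. All implied constants in this section are absolute. We first check that the endpoints of the interval may be rounded.

\begin{lemma}\label{stable}
If $|t-t'|\le1/q$, then $V_q^\pm(t)=V_q^\pm(t')+O(1)$. Also $V_q^\pm(-t)=V_q^\pm(t)+O(1)$.
\end{lemma}

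\begin{proof}
The record maxima of $\alpha$ are the record minima of $1-\alpha$, so it suffices to treat $V_q^-$. Let $Q_1,\dots,Q_n$ be the record minima less than $q$, and write $x_i=\{Q_it\}$. Away from the jumps of the $x_i$, the function $V_q^-$ is piecewise linear with slope at most $\sum_i(Q_{i+1}-Q_i)<q$ in absolute value. At an integer $t$, every difference $x_{i+1}-x_i$ tends to $0$ from both sides, so $V_q^-$ is continuous there.

Suppose $t\notin\Z$ and $x_i=0$ for some $1<i<n$. Consecutive $Q_i$ are coprime and $Q_{i-1}+Q_{i+1}=c_iQ_i$, so $x_{i-1}$ and $x_{i+1}$ are nonzero and have sum $1$. Then $|x_i-x_{i-1}|+|x_{i+1}-x_i|$ has the same value at $x_i=0$ as at $x_i=1$, and the jump of $x_i$ has no effect. Only $x_n$ can produce jumps of $V_q^-$. These have size at most $1$ and are more than $1/q$ apart, which proves the first claim.

The second claim holds with no error for irrational $t$, since then $\{-Qt\}=1-\{Qt\}$. It extends to all $t$ by the first claim.
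\end{proof}

\begin{proof}[Proof of Theorem \ref{intervals}]
For an interval $I=(u,v]\subset(0,1]$ with endpoints in $q^{-1}\Z$, define
$$\Delta_N(I)=\sum_{n=1}^N\big(\one_I(\langle np/q\rangle)-|I|\big).$$
This has period $q$, and we extend it periodically to all $N\in\Z$. Write $\bar t=\lfloor qt\rfloor/q$. For $1\le n\le q$, the points $np/q$ are distinct modulo $1$, and each is within $1/q$ of $n\alpha$. Hence
\begin{equation}\label{rounding}
D_N(\alpha,t)=\Delta_N((0,\bar t\,])+O(1)\qquad(0\le N\le q,\ 0\le t\le1).
\end{equation}
The displacements $n(\alpha-p/q)$ all have the same sign, so the points $\{n\alpha\}$ and $\{np/q\}$ with $1\le n<q$ come in the same order. In particular, $\alpha$ and $p/q$ have the same records less than $q$.

Let $t<1$, and iterate Lemma \ref{renormalize} from the triple $(p/q,\bar t,0)$ until $\alpha_n=0$. At that stage $G_n(M)=-M\beta_n$. Since $G_0$ is periodic, its infimum is finite, and therefore $\beta_n=0$ and $\inf G_n=0$. As in the proof of Theorem \ref{formula}, we find
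$$\min_N\Delta_N((0,\bar t\,])=-\sum_{1\le i<n}\big(\{Q_{i+1}\bar t\,\}-\{Q_i\bar t\,\}\big)^+=-\tfrac12V_q^-(\bar t\,)+O(1).$$
Combine this with \eqref{rounding} and Lemma \ref{stable}, and then apply the result to $(1-\alpha,1-t)$. This gives
\begin{equation}\label{extremes}
\begin{split}
\min_{0\le N\le q}D_N(\alpha,t)&=-\tfrac12V_q^-(t)+O(1),\\
\max_{0\le N\le q}D_N(\alpha,t)&=\tfrac12V_q^+(t)+O(1)
\end{split}
\end{equation}
for $0\le t\le1$, the cases $t=0$ and $t=1$ being trivial. These two estimates express, in terms of variation, the quantities evaluated in \cite{RS}.

Now let $I=(\bar a,\bar b]$. Translating $I$ by a multiple of $1/q$ shifts the index of $\Delta_N(I)$ and adds a constant, because $p$ is invertible modulo $q$. So the oscillation of $\Delta_N(I)$ equals that of $\Delta_N((0,\bar b-\bar a])$. By \eqref{rounding}, \eqref{extremes} and Lemma \ref{stable},
\begin{equation}\label{range}
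\max_N\Delta_N(I)-\min_N\Delta_N(I)=\tfrac12U_q(b-a)+O(1).
\end{equation}

Finally, choose an integer $r$ with $rp\equiv q\bar a+q\bar b+1\pmod q$. Then $\langle np/q\rangle\in I$ exactly when $\langle(r-n)p/q\rangle\in I$, so $\Delta_N(I)+\Delta_{r-1-N}(I)$ does not depend on $N$. It follows that $\max_N\Delta_N(I)+\min_N\Delta_N(I)$ is twice the mean of $\Delta_N(I)$ over a period. The same holds for $(0,\bar a]$ and $(0,\bar b]$, and the mean is additive in the interval. Thus \eqref{rounding} and \eqref{extremes} give
\begin{equation}\label{center}
\max_N\Delta_N(I)+\min_N\Delta_N(I)=-\tfrac12\big(W_q(b)-W_q(a)\big)+O(1).
\end{equation}
Subtracting \eqref{range} from \eqref{center} and using \eqref{rounding} once more proves the theorem.
\end{proof}

\end{document}
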